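\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newcommand{\sH}{\mathscr H}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sR}{\mathscr R}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[The Quasicentral Modulus on Fractals]{A short proof of Voiculescu's formula for the quasicentral modulus on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47A55; Secondary: 28A78, 28A80, 47B10}
\keywords{Quasicentral modulus, Lorentz ideal, self-similar set, Hausdorff measure}

\begin{document}

\begin{abstract}
We give a short proof of Voiculescu's Hausdorff measure formula for the $(p,1)$ quasicentral modulus of commuting Hermitian operators with joint spectrum in a self-similar fractal, including the positivity of the constant. Neither the ampliation homogeneity theorem nor estimates for singular integrals are used.
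\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The quasicentral modulus $k_{\sJ}(\tau)$ measures how nearly finite rank approximations of the identity can commute with an $n$-tuple of operators $\tau$, in the norm of an ideal $\sJ$. Voiculescu introduced it in \cite{V79} as the obstruction to diagonalizing commuting Hermitian operators modulo a normed ideal. For the $(p,1)$ Lorentz ideal it is written $k_p^-(\tau)$.

For commuting Hermitian operators Voiculescu computed $k_n^-(\tau)$ in \cite{V79}, and in \cite[Thm.~5.1]{V21} he obtained the fractional counterpart
\[
(k_p^-(\tau))^p=\gamma_K\int_K m\,dH_p,\qquad 0<\gamma_K<\infty .
\]
In it $K$ is a Cantor-like self-similar set of dimension $p>1$ containing the joint spectrum, $H_p$ is Hausdorff measure and $m$ is the multiplicity function. His proof depends on two general theorems. One is ampliation homogeneity, $k_p^-(\tau\otimes I_M)=M^{1/p}k_p^-(\tau)$ \cite[Thm.~3.1]{V21}, for which he constructs optimal approximate units whose commutators also tend to zero in operator norm. The other is the theorem of David and Voiculescu \cite{DV} on $s$-numbers of singular integrals, which gives $\gamma_K>0$. Ikeda and Izumi \cite{II} observed that the pieces of $K$ may be allowed to touch; they use both theorems, together with results of Mor\'an and Xia to handle the overlaps. Glickfield \cite{G} carried the same plan over to other gauge functions.

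Here we prove the formula without quoting either theorem. Beyond textbook operator theory we take for granted only the classical facts about Hausdorff measure recalled in (\ref{eq41}). The pieces of $K$ may touch, since this makes no difference to the argument.

Two observations shorten the proof. The first is that only the inequality $k_p^-(\tau\otimes I_M)\ge M^{1/p}k_p^-(\tau)$ is needed, and this requires no special approximate units. For the coordinate operators on $K$, self-similarity forces equality for arbitrarily large $M$, and the inequality then forces equality for every $M$. The second is that $\gamma_K>0$ follows from the fundamental theorem of calculus, applied to the function $\langle Ae_t,e_t\rangle$, where $e_t(x)=e^{it\cdot x}$. The other tools, averaging over a finite group and projecting onto step functions, come from \cite{V79} and \cite{V21}. We arrange them so that a single approximation takes care of Borel sets, multiplicity and the singular part.

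There are five further sections. Section~2 proves the elementary properties of $k_p^-$ that we use. Section~3 gives the lower bound, which serves only to show that $\gamma_K>0$. The fractals are described in Section~4 and the formula is proved in Section~5. Among the remarks in Section~6 is a brief proof of ampliation homogeneity itself.

\section{Operator preliminaries}
\label{sec2}

Hilbert spaces are complex and separable, and $\sR_1^+$ stands for the finite rank operators $A$ with $0\le A\le I$. Let $1\le p\le\infty$. On finite rank operators $X$, with singular values $s_1\ge s_2\ge\dots$, we use the unitarily invariant norm
\[
|X|_p^-=\sum_{j\ge1}s_j\,j^{-1+1/p}.
\]
For $p<\infty$ its weights satisfy
\begin{equation}
\label{eq21}
J^{1/p}\le\sum_{j\le J}j^{-1+1/p}\le pJ^{1/p}.
\end{equation}
For an $n$-tuple $\tau=(T_1,\dots,T_n)$ of bounded operators on $\sH$, put $|[A,\tau]|_p^-=\max_a|[A,T_a]|_p^-$ and
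\[
k_p^-(\tau)=\inf\Big\{\limsup_{l\to\infty}|[A_l,\tau]|_p^-\ :\ A_l\in\sR_1^+,\ A_l\to I\text{ strongly}\Big\}.
\]
This is the sequential form of the definition (see \cite[\S1]{V79}). Clearly $k_p^-$ is a unitary invariant and $k_p^-(c\tau)=c\,k_p^-(\tau)$ for $c>0$. Direct sums are taken componentwise, $\tau\otimes I_M$ is the direct sum of $M$ copies of $\tau$, and $\tau+v=(T_a+v_aI)_a$ for $v\in\bR^n$. If $\nu$ is a finite Borel measure on $\bR^n$ with compact support, $\tau_\nu$ denotes multiplication by the $n$ coordinates on $L^2(\nu)$.

In the next proposition, (a), (b) and (d) are from \cite[\S1]{V79}, and (c) is the easy half of \cite[Thm.~3.1]{V21}. The averaging argument is the one used in those papers.

\medskip
\noindent
{\bf Proposition 2.1.}
{\em For $n$-tuples of bounded operators the following hold.
\begin{itemize}
\item[(a)] $k_p^-(\tau_1)\le k_p^-(\tau_1\oplus\tau_2)\le k_p^-(\tau_1)+k_p^-(\tau_2)$.
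\item[(b)] $k_p^-\big(\bigoplus_{j\le r}(\tau_j+v_j)\big)=k_p^-\big(\bigoplus_{j\le r}\tau_j\big)$ for $v_1,\dots,v_r\in\bR^n$.
\item[(c)] $k_p^-(\tau\otimes I_M)\ge M^{1/p}k_p^-(\tau)$.
\item[(d)] If projections $Q_l\uparrow I$ commute with $\tau$, then $k_p^-(\tau\mid Q_l\sH)\uparrow k_p^-(\tau)$.
\end{itemize}
}

\begin{proof}
Let $G$ be a finite group of unitaries commuting with a given tuple. Replacing $A_l$ by $|G|^{-1}\sum_{U\in G}UA_lU^*$ preserves the conditions $A_l\in\sR_1^+$ and $A_l\to I$, and does not increase the norms of the commutators. So the modulus may be computed using only operators $A_l$ that commute with $G$.

For a finite direct sum, take the group of the operators $\bigoplus_j\pm I$. Then only block diagonal $A=\bigoplus_jA^{(j)}$ need be considered, and the commutator is $\bigoplus_j[A^{(j)},\tau_j]$. Its norm lies between the norm of any one block and the sum of the norms of the blocks, which gives (a). It does not change when the $\tau_j$ are translated, which gives (b).

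For (c), add the permutations of the summands to $G$. Then only operators $A\otimes I_M$ need be considered. In the list of singular values of $X\otimes I_M$, the $M$ copies of $s_j$ occupy places at most $Mj$. Hence
\[
|X\otimes I_M|_p^-\ge\sum_jMs_j(Mj)^{-1+1/p}=M^{1/p}|X|_p^-,
\]
and we apply this to $X=[A,T_a]$.

In (d), the sequence increases and is bounded by $k_p^-(\tau)$, by (a). Let $\alpha$ exceed its limit and let $(\xi_j)$ be dense in $\sH$. Choose $A_l\in\sR_1^+$ supported on $Q_l\sH$ with $|[A_l,\tau]|_p^-<\alpha$ and $\|(A_l-Q_l)\xi_j\|<1/l$ for $j\le l$. Then $A_l\to I$ strongly, so $k_p^-(\tau)\le\alpha$.
\end{proof}

\section{Non-vanishing of $k_p^-$}
\label{sec3}

\noindent
{\bf Theorem 3.1.}
{\em Let $1<p<\infty$ and let $\mu$ be a compactly supported probability measure on $\bR^n$ with $\mu(B(x,r))\le cr^p$ for all $x\in\supp\mu$ and $r>0$. Then $k_p^-(\tau_\mu)>0$.
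}

\medskip
This result is due to David and Voiculescu \cite[Cor.~4.7]{DV}. We derive it from an estimate of Strichartz \cite{Str}, whose proof we include. Consider the unit vectors $e_t(x)=e^{it\cdot x}$ in $L^2(\mu)$, $t\in\bR^n$, and write $\bE$ for the mean over $u\in[-1,1]^n$.

\medskip
\noindent
{\bf Lemma 3.1.}
{\em There is $b>0$ such that for all $f\in L^2(\mu)$ and $R>0$
\[
\bE\,|\langle f,e_{Ru}\rangle|^2\le bR^{-p}\|f\|^2 .
\]
}

\begin{proof}
The uniform density on the cube is at most a constant times the standard Gaussian density, so it suffices to bound the Gaussian mean. That mean is
\[
\iint e^{-R^2|x-y|^2/2}f(x)\overline{f(y)}\,d\mu(x)\,d\mu(y)
\le\iint e^{-R^2|x-y|^2/2}|f(x)|^2\,d\mu(x)\,d\mu(y),
\]
where we used $2|f(x)f(y)|\le|f(x)|^2+|f(y)|^2$. For $x\in\supp\mu$,
\[
\begin{aligned}
\int e^{-R^2|x-y|^2/2}\,d\mu(y)&=\int_0^\infty\mu(B(x,s/R))\,se^{-s^2/2}\,ds\\
&\le cR^{-p}\int_0^\infty s^{p+1}e^{-s^2/2}\,ds,
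\end{aligned}
\]
and the lemma follows.
\end{proof}

\noindent
{\bf Proof of Theorem~3.1.}
For $X$ of finite rank put
\[
\Lambda(X)=\int_0^\infty\bE\,|\langle Xe_{Ru},e_{Ru}\rangle|\,dR .
\]
If $V=\sum_{j\le J}\langle\,\cdot\,,\xi_j\rangle\eta_j$, with $(\xi_j)$ and $(\eta_j)$ orthonormal, then $\|V\|=1$. Together with Lemma~3.1 and the Cauchy--Schwarz inequality this gives
\[
\Lambda(V)\le\int_0^\infty\min(1,bJR^{-p})\,dR=\beta J^{1/p},\qquad\beta=\frac{p}{p-1}\,b^{1/p}.
\]
The Schmidt expansion of $X$ can be written $X=\sum_J(s_J-s_{J+1})V_J$, with $V_J$ of this form and of rank $J$. Since $\Lambda$ is subadditive, (\ref{eq21}) yields
\begin{equation}
\label{eq31}
\Lambda(X)\le\beta\sum_J(s_J-s_{J+1})\sum_{j\le J}j^{-1+1/p}=\beta\,|X|_p^- .
\end{equation}

Now let $A\in\sR_1^+$ and $h(t)=\langle Ae_t,e_t\rangle$. With $\tau_\mu=(T_a)$ we have $\partial_ae_t=iT_ae_t$, and therefore
\[
\partial_ah(t)=i\langle[A,T_a]e_t,e_t\rangle .
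\]
Integrate along the segment from $0$ to $Ru$ and take the mean over $u$. Since $|u_a|\le1$, we obtain
\[
h(0)\le\bE\,h(Ru)+\sum_{a=1}^n\Lambda([A,T_a]).
\]
Lemma~3.1, applied to the eigenvectors of $A$, gives $\bE\,h(Ru)\le bR^{-p}\Tr A$. Letting $R\to\infty$ and using (\ref{eq31}), we find
\begin{equation}
\label{eq32}
\langle Ae_0,e_0\rangle\le n\beta\,|[A,\tau_\mu]|_p^- .
\end{equation}
The left side tends to $1$ when $A\to I$ strongly, so $k_p^-(\tau_\mu)\ge(n\beta)^{-1}$.\qed

\section{Fractal preliminaries}
\label{sec4}

Fix $0<\lambda<1$ and maps $F_j(x)=\lambda x+b_j$ of $\bR^n$, $1\le j\le N$, and let $K$ be the non-empty compact set with $K=\bigcup_jF_jK$. We assume the open set condition: for some non-empty bounded open set $O$, the sets $F_jO$ are disjoint subsets of $O$. In the setting of \cite{V21} the $F_jK$ are disjoint, and a small $\delta$-neighborhood of $K$ serves as $O$. Define $p$ by $N\lambda^p=1$ and assume $p>1$.

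By the theorem of Moran and Hutchinson (\cite[\S5.3]{H}, \cite[Thm.~4.14]{M}), there is a constant $c$ such that
\begin{equation}
\label{eq41}
0<H_p(K)<\infty,\qquad H_p(K\cap B(x,r))\le cr^p\quad(x\in K,\ r>0).
\end{equation}
These facts, and all that follows, hold whichever norm on $\bR^n$ is used to define $H_p$. Let $\mu$ be the restriction of $H_p$ to $K$, divided by $H_p(K)$. For a Borel set $\omega\subset K$ we abbreviate $\tau_{\mu|\omega}$ to $\tau_\omega$.

For a word $w\in\{1,\dots,N\}^L$ put $F_w=F_{w_1}\circ\dots\circ F_{w_L}$, and call $K_w=F_wK$ a \emph{cell of level $L$}. The map $F_w$ multiplies $H_p$ by $N^{-L}$, so $f\mapsto N^{-L/2}f\circ F_w$ gives a unitary equivalence
\begin{equation}
\label{eq42}
\tau_{K_w}\simeq\lambda^L\tau_K+F_w(0).
\end{equation}
The $N^L$ cells of level $L$ cover $K$ and each has $\mu$-measure $N^{-L}$, so they overlap in null sets.

For compact $\omega\subset K$, let $\omega^{(L)}$ be the union of the cells of level $L$ that meet $\omega$. There are $N^L\mu(\omega^{(L)})$ such cells. Moreover $\omega^{(L)}\downarrow\omega$, so $\mu(\omega^{(L)})\to\mu(\omega)$. By inner regularity, any Borel subset of $K$ can therefore be approximated in $\mu$-measure by unions of cells of level $L$, as $L\to\infty$.

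Finally, let $\tau$ be an $n$-tuple of commuting Hermitian operators with joint spectrum $\sigma(\tau)\subset K$. Decompose it into cyclic parts $\tau_{\nu_j}$ and take the Lebesgue decomposition of each $\nu_j$. Equivalent measures give unitarily equivalent tuples, so we may write
\begin{equation}
\label{eq43}
\tau\simeq\bigoplus_{j\ge1}\tau_{\nu_j},\qquad\nu_j=\mu|\omega_j+\nu_j',\qquad\nu_j'\perp\mu,
\end{equation}
with Borel sets $\omega_j\subset K$. The function $m=\sum_j\chi_{\omega_j}$, defined $H_p$-almost everywhere on $K$, is the multiplicity function of the $H_p$-absolutely continuous part of $\tau$. It is the function that appears in the formula.

\section{The formula on the fractal}
\label{sec5}

We keep the notation of Section~4. The first lemma uses the projections from \cite[Lemma~5.1]{V21}. We state it for any set carrying the measure, so that it also covers singular measures.

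\medskip
\noindent
{\bf Lemma 5.1.}
{\em If a finite measure $\nu$ is concentrated on a Borel set $\omega\subset K$, then
\[
k_p^-(\tau_\nu)\le D\mu(\omega)^{1/p},\qquad D=2^{1+1/p}\,p\,\diam K .
\]
}

\begin{proof}
By inner regularity of $\nu$ and Proposition~2.1(d), we may suppose $\omega$ compact. Partition it into at most $J_L=N^L\mu(\omega^{(L)})$ Borel sets of diameter at most $\delta_L=\lambda^L\diam K$. Let $P_L$ be the projection of $L^2(\nu)$ onto the functions that are constant on each of these sets. Then $P_Lf\to f$ for continuous $f$, so $P_L\to I$ strongly. Each coordinate is uniformly within $\delta_L$ of such a step function, and multiplication by the step function commutes with $P_L$. Thus $[P_L,T_a]$ has norm at most $2\delta_L$ and rank at most $2J_L$. By (\ref{eq21}),
\[
|[P_L,\tau_\nu]|_p^-\le2\delta_L\,p\,(2J_L)^{1/p}=D\mu(\omega^{(L)})^{1/p},
\]
and we let $L\to\infty$.
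\end{proof}

Put $\kappa=k_p^-(\tau_K)$ and $\gamma_K=\kappa^p/H_p(K)$. Lemma~5.1 gives $\kappa<\infty$, and Theorem~3.1 with (\ref{eq41}) gives $\kappa>0$. Hence $0<\gamma_K<\infty$.

The next lemma takes the place of ampliation homogeneity.

\medskip
\noindent
{\bf Lemma 5.2.}
{\em If $U_1,\dots,U_r$ are unions of cells of level $L$, then
\[
k_p^-\Big(\bigoplus_j\tau_{U_j}\Big)=\kappa\Big(\sum_j\mu(U_j)\Big)^{1/p}.
\]
}

\begin{proof}
Let $\varphi(M)=k_p^-(\tau_K\otimes I_M)$. The tuple in the statement is a direct sum of $M=N^L\sum_j\mu(U_j)$ tuples $\tau_{K_w}$ of level $L$, and we may suppose $M\ge1$. By (\ref{eq42}) and Proposition~2.1(b), its modulus is $\lambda^L\varphi(M)=N^{-L/p}\varphi(M)$. So we have to show that $\varphi(M)=M^{1/p}\kappa$.

The same computation for $K$ itself, viewed as the union of all the cells of level $l$, gives $\varphi(N^l)=N^{l/p}\kappa$ for every $l$. Let $l$ be large and $q=\lfloor N^l/M\rfloor$. Using Proposition~2.1(c) twice and then Proposition~2.1(a), we get
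\[
M^{1/p}\kappa\le\varphi(M)\le q^{-1/p}\varphi(qM)\le q^{-1/p}\varphi(N^l)=(N^l/q)^{1/p}\kappa .
\]
Since $N^l/q\to M$ as $l\to\infty$, the proof is complete.
\end{proof}

\noindent
{\bf Theorem 5.1.}
{\em Let $K$ be as in Section~4, of dimension $p>1$. For every $n$-tuple $\tau$ of commuting Hermitian operators with $\sigma(\tau)\subset K$,
\[
(k_p^-(\tau))^p=\gamma_K\int_Km(x)\,dH_p(x),
\]
the value $+\infty$ being allowed.
}

\begin{proof}
In terms of (\ref{eq43}), the claim is that $k_p^-(\tau)=\kappa\big(\sum_j\mu(\omega_j)\big)^{1/p}$. By Proposition~2.1(d) we may suppose that there are only $r<\infty$ summands. Given $\epsilon>0$, choose unions $U_j$ of cells of one common level with $\mu(U_j\triangle\omega_j)<\epsilon$.

Both $\tau$ and $\bigoplus_j\tau_{U_j}$ are obtained from $\bigoplus_j\tau_{U_j\cap\omega_j}$ by adding $r$ summands of the form $\tau_\nu$. For the first the measures are $\mu|(\omega_j\setminus U_j)+\nu_j'$, and for the second they are $\mu|(U_j\setminus\omega_j)$. Each of them is concentrated on a set of $\mu$-measure less than $\epsilon$. By Proposition~2.1(a) and Lemma~5.1, the two moduli differ by at most $rD\epsilon^{1/p}$. In view of Lemma~5.2, this says that
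\[
\Big|k_p^-(\tau)-\kappa\Big(\sum_j\mu(U_j)\Big)^{1/p}\Big|\le rD\epsilon^{1/p}.
\]
Letting $\epsilon\to0$ proves the claim.
\end{proof}

\noindent
{\bf Corollary 5.1.}
{\em For $\tau$ as in Theorem~5.1, $k_p^-(\tau)$ vanishes exactly when $\tau$ has no $H_p$-absolutely continuous part.
}

\section{Concluding remarks}
\label{sec6}

\noindent
{\bf Remark 6.1.}
Besides the Cantor-like sets of \cite{V21}, Section~4 allows the Sierpi\'nski gasket and carpet, for which the formula is due to Ikeda and Izumi \cite[Remark~1]{II}. It also allows the cube $[0,1]^n$, with $\lambda=1/2$ and $N=2^n$. After a dilation and a translation, this case is the Lebesgue measure formula \cite[Thm.~4.5]{V79} for $n\ge2$. We have not treated similitudes with rotations or with unequal ratios, for which two-sided bounds are given in \cite{II}.

\medskip
\noindent
{\bf Remark 6.2.}
The integration along rays that leads to (\ref{eq32}) is borrowed from the classical bound for a function in terms of the $L^{n,1}$ norm of its gradient (see \cite{St}). Here it is applied to $h$, which is a symbol of $A$ in the sense of Berezin.

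\medskip
\noindent
{\bf Remark 6.3.}
Although we did not need it, the full equality $k_p^-(\tau\otimes I_M)=M^{1/p}k_p^-(\tau)$ of \cite[Thm.~3.1]{V21}, for any $n$-tuple of bounded operators and $1\le p\le\infty$, also has a short proof. It uses the convexity argument by which quasicentral approximate units are produced in \cite{A}.

Let $A_l\in\sR_1^+$ tend strongly to $I$. The commutators $[A_l,\tau]$ are bounded and tend strongly to zero, so they tend weakly to zero in the Banach space $\sK^n$ of $n$-tuples of compact operators. By Mazur's theorem there are convex combinations $B_l$ of $\{A_j:j\ge l\}$ with $\max_a\|[B_l,T_a]\|\to0$. They satisfy $B_l\in\sR_1^+$, $B_l\to I$ and $\limsup|[B_l,\tau]|_p^-\le\limsup|[A_l,\tau]|_p^-$. In the list of singular values of $X\otimes I_M$, the $M$ copies of $s_{j+1}\le s_j$ occupy places beyond $Mj$, so
\[
|X\otimes I_M|_p^-\le M\|X\|+M^{1/p}|X|_p^- .
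\]
Testing $\tau\otimes I_M$ with $B_l\otimes I_M$ and taking the infimum over $(A_l)$ gives $k_p^-(\tau\otimes I_M)\le M^{1/p}k_p^-(\tau)$. The reverse inequality is Proposition~2.1(c).

\end{document}
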